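\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sd}{\mathsf{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathtt{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmax}{arg\,max}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{remark}{Remark}

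\begin{document}

\title[LinUCB on arbitrary action sets]{LinUCB on arbitrary action sets:\\ Precise regret and adaptive inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LinUCB is the standard optimistic algorithm for stochastic linear bandits. Its sampling behavior has been characterized only in special cases: orthogonal actions, the unit ball, and small gaps. We characterize it for general compact action sets. Both the design matrix and the regret follow a deterministic flow that depends only on the instance. The usual exploration rate $\gamma\asymp\sqrt{d\log T}$ is covered for all finite action sets and all smooth curved bodies, and $\gamma=(\log T)^{1+a}$, $a>0$, is covered for every compact set. On a smooth curved body the regret is asymptotic to $(d-1)\gamma\sqrt{T/(2d+2)}$, whatever the curvature. We also improve the classical $O(d\sqrt T\log T)$ regret bound: on every fixed action set, LinUCB achieves $O(d\sqrt{T\log(d\log T)})$ with high probability.

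It follows that LinUCB is stable in the sense of Lai and Wei, and that the usual Wald confidence sets are asymptotically exact. With a squared exploration bonus, stability extends to contextual bandits with arbitrary context sequences, at regret $\sqrt T$ up to logarithms.

The main tool is a comparison principle: optimism does not increase a log-determinant divergence between design matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and the motivating questions}

In a stochastic linear bandit, a player is given a compact set $\X\subset\R^d$. In round $t\le T$ the player picks $x_t\in\X$ and observes
\[
Y_t=\ip{\theta}{x_t}+\xi_t ,
\]
where $\theta\in\R^d$ is unknown and the $\xi_t$ are independent $\mathcal N(0,1)$ variables. Put $\mu_*=\max_{x\in\X}\ip\theta x$ and $\Delta_x=\mu_*-\ip\theta x$. The pseudo-regret and the regret are $\hat R_T=\sum_{t\le T}\Delta_{x_t}$ and $R_T=\E\hat R_T$. The best known algorithm is LinUCB \cite{DHK08,LCLS10,APS11}, which plays
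\begin{equation}\label{eq:linucb}
x_t\in\argmax_{x\in\X}\big\{\ip{\hat\theta_{t-1}}{x}+\gamma\|x\|_{V_{t-1}^{-1}}\big\}.
\end{equation}
Here $V_t=I+\sum_{r\le t}x_rx_r^\top$ is the design matrix, $\hat\theta_t=V_t^{-1}\sum_{r\le t}x_rY_r$, and $\gamma$ is the exploration rate. We ask two questions.
\begin{enumerate}
\item[(Q1)] What is the regret of LinUCB on a given instance, leading constant included?
\item[(Q2)] Are the usual least squares confidence sets valid on the data it collects?
\end{enumerate}

For orthonormal actions, \eqref{eq:linucb} is UCB1 up to the ridge term. In that case Han, Khamaru and Zhang \cite{HKZ24} answered both questions, following \cite{KZ21,KhZ24}. They compared UCB1 with a noiseless continuous-time algorithm, whose pull counts solve a scalar fixed point equation. For linearly structured means they ran UCB1 itself, which ignores the structure.

For LinUCB proper, two further cases have been analyzed. Fan, Tan and Wei \cite{FTW25} determined the design matrix and proved a central limit theorem when $\X$ is the unit ball, $|\theta|=1$, and the estimate is projected onto the sphere. Liu, Tan and Xu \cite{LTX26} obtained optimal design limits for the allocation when the gaps are small. The general case has two new difficulties. Playing one action changes the index of all the others, so pull counts cannot be compared one action at a time. Moreover, an action can be played for a while and then abandoned, so the final design depends on the whole history.

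\subsection{Precise regret}

Existing theory offers two general benchmarks for LinUCB.
\begin{enumerate}
\item[(R1)] Its regret is $O(d\sqrt T\log T)$ \cite{APS11}, against a minimax lower bound of order $d\sqrt T$ \cite{DHK08}.
\item[(R2)] On some finite action sets it misses the optimal instance-dependent constant by an arbitrarily large factor \cite{LS17}.
\end{enumerate}
Neither says what the regret is. We construct a matrix curve $W(t)$ and a scalar curve $\cR(t)$, both depending only on $(\X,\theta)$, and prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:intro}
V_T\approx\gamma^2W(T/\gamma^2),\qquad \hat R_T=\gamma^2\cR(T/\gamma^2)+o(\gamma\sqrt T).
\end{equation}
The first approximation is in relative error, in all directions at once. The bounds are non-asymptotic and uniform in $\theta$. For orthonormal actions, \eqref{eq:intro} is the fixed point formula of \cite{HKZ24}. For a fixed instance with finitely many actions, $\hat R_T/\gamma^2\to\cR(\infty)$. For a smooth curved body, the leading constant depends on the dimension alone (Theorem \ref{thm:smooth}).

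The method also improves (R1). One factor $\sqrt{\log T}$ in (R1) comes from the elliptical potential lemma, and the other from the confidence radius. The first is unavoidable when the action set changes with time \cite{LWZ19}, and the second is unavoidable for general adaptive designs \cite{Lat23}. Theorem \ref{thm:order} shows that on a fixed action set the first disappears and the second drops to $\sqrt{\log(d\log T)}$.

\subsection{Adaptive inference}

Lai and Wei \cite{LW82} showed that least squares is asymptotically normal under adaptive sampling if the design matrix is \emph{stable}, that is, asymptotically deterministic. The first half of \eqref{eq:intro} is this property. It yields a quantitative central limit theorem, which answers (Q2).

For contextual bandits, where the action set changes from round to round, Shen et al.\ \cite{SZK26} note that stability of the full matrix is not known in general and work with a directional substitute. Praharaj and Khamaru \cite{PK25} obtain stability for a regularized EXP4 algorithm. They assume i.i.d.\ contexts and a finite class of experts with well-conditioned designs, and they measure regret against that class. Theorem \ref{thm:context} shows that squaring the bonus in \eqref{eq:linucb} gives stability for \emph{every} sequence of action sets, with regret measured against the best action of each round.

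\subsection{Organization}

Section \ref{sec:principle} explains the comparison principle. Sections \ref{sec:regret} and \ref{sec:inference} state the results on regret and on inference. Sections \ref{sec:prelim}--\ref{sec:proofs-inference} contain the proofs. The three published results that they use are stated in the Appendix.

\subsection{Notation}

We write $|x|$ for the Euclidean norm, $\|x\|_A^2=x^\top Ax$, and $\preceq$ for the Loewner order. For positive definite $V,W$, let $m_1,\dots,m_d$ be the eigenvalues of $W^{-1}V$, and put
\begin{align*}
\rho(V,W)&=\max_i|\log m_i|,\\
\Sd(V,W)&=\log\det\tfrac{V+W}2-\tfrac12\log\det V-\tfrac12\log\det W=\sum_i\log\cosh\big(\tfrac12\log m_i\big).
\end{align*}
Thus $\rho(V,W)\le r$ means $e^{-r}W\preceq V\preceq e^rW$. The function $\rho$ is a metric, and $\rho(V+M,W+M)\le\rho(V,W)$ for $M\succeq0$. Always $0\le\Sd\le d\rho^2/8$, and $\rho^2\le C\Sd$ when $\Sd\le1$.

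We assume $T\ge3$. Unless stated otherwise, the constants $C,c>0$ and those implicit in $\lesssim$ and $\asymp$ depend only on $d$ and on the numbers $B,\ell$ in Assumptions \ref{ass:A} and \ref{ass:B}.

\section{The principle behind \eqref{eq:intro}}\label{sec:principle}

\subsection{Optimism as a moving constraint}

Remove the noise, rescale so that $\gamma=1$, and let $u$ be the excess of the largest index over $\mu_*$. We call $u$ the \emph{level}. It decreases with time, and
\[
\|x\|_{V^{-1}}\le u+\Delta_x\ \text{ for all }x\in\X,\qquad\text{with equality for the action played.}
\]
So the ellipsoid of $V$ contains the moving points $x/(u+\Delta_x)$, and it grows only where they touch it. This is a matrix analogue of Moreau's sweeping process \cite{Mor77}, whose trajectories never move apart.

\subsection{The comparison principle}

The appropriate notion of distance here is $\Sd$, the S-divergence studied by Sra \cite{Sra16}. Differentiation gives
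\begin{equation}\label{eq:key}
\frac{d}{dn}\Big|_{n=0}\Sd(V+nxx^\top,W)=\tfrac14\big(\|x\|^2_{W^{-1}}-\|x\|^2_{V^{-1}}\big)-\tfrac14x^\top\Gamma x,
\end{equation}
where $\Gamma=V^{-1}+W^{-1}-4(V+W)^{-1}$. Diagonalizing $V$ and $W$ simultaneously shows that
\begin{equation}\label{eq:gamma}
\Gamma\succeq0,\qquad \tr(W\Gamma)=\sum_i\frac{(1-m_i)^2}{m_i(1+m_i)}\gtrsim\min\{\Sd(V,W),1\}.
\end{equation}
Suppose two designs $V$ and $W$ are at the same level and $V$ plays $x$. Then $\|x\|_{W^{-1}}\le u+\Delta_x=\|x\|_{V^{-1}}$, so \eqref{eq:key} is nonpositive. This holds for any action set and any way of breaking ties. Noise relaxes the equality by a small factor, and $\Sd$ then grows only slowly.

The comparison takes place at equal levels, whereas the theorems concern equal times. Neither the elapsed time nor the regret is a function of $V$. We recover both by a second comparison, between one trajectory and a slightly advanced or delayed copy of the other.

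\section{Precise regret}\label{sec:regret}

\subsection{The order of the regret}

Ties in \eqref{eq:linucb} may be broken by any non-anticipating rule. A known noise level other than $1$ is handled by rescaling the rewards.

\begin{assumption}\label{ass:A}
$\X$ is a compact subset of the unit ball that spans $\R^d$, and $|\theta|\le B$, where $B\ge1$.
\end{assumption}

\begin{theorem}\label{thm:order}
Suppose Assumption \ref{ass:A} holds. There are universal constants $C_0,C$ with the following property. Let $\delta\in(0,1)$,
\[
\zeta(\delta)=B+C_0\sqrt{d\log(2d\log T)+\log(1/\delta)},
\]
and $\gamma\ge2\zeta(\delta)$. With probability at least $1-\delta$,
\begin{enumerate}
\item $\|\hat\theta_t-\theta\|_{V_t}\le\zeta(\delta)$ for all $t\le T$;
\item $\#\{t\le T:\Delta_{x_t}\ge z\}\le Cd\gamma^2/z^2$ for all $z>0$;
\item $\hat R_T\le C\min\{\gamma\sqrt{dT},\ d\gamma^2/\Delta_{\min}\}$, where $\Delta_{\min}=\inf\{\Delta_x:\Delta_x>0\}$.
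\end{enumerate}
\end{theorem}

For fixed $B$ and $\delta$, the choice $\gamma=2\zeta(\delta)$ gives pseudo-regret $O(d\sqrt{T\log(2d\log T)})$. Taking $\delta=1/T$ gives
\[
R_T=O\big(d\sqrt{T\log(2d\log T)}+\sqrt{dT\log T}\big).
\]
An iterated-logarithm confidence bound of the type (1) was proved for the unit ball in \cite{FTW25}. Counts of the type (2) are known with an extra logarithm; see \cite{GSJ22}. Some lower bound on $\gamma$ is needed, since small rates can cause linear regret on polytopes \cite{BAJC26}.

\subsection{The flow and related quantities}

\begin{assumption}\label{ass:B}
For some $\ell>0$, we have $\max_{x\in\X}|\ip vx|\ge\ell|v|$ for all $v\in\R^d$, and $\mu_*\ge\ell|\theta|$.
\end{assumption}

The first condition quantifies the spanning property. The second follows from the first if $\X=-\X$, or if all mean rewards are nonnegative. For a fixed instance, Assumption \ref{ass:B} says only that $\mu_*>0$ or $\theta=0$.

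\begin{definition}
A \emph{LinUCB flow} is a probability kernel $(\pi_t)_{t>0}$ on $\X$ such that
\[
W(t)=\int_0^t\!\!\int xx^\top\pi_\tau(dx)\,d\tau
\]
is positive definite for $t>0$, and $\pi_t$ is supported on $\argmax_x\{\ip\theta x+\|x\|_{W(t)^{-1}}\}$ for almost every $t$. Its \emph{regret curve} is $\cR(t)=\int_0^t\int\Delta_x\,\pi_\tau(dx)\,d\tau$.
\end{definition}

\begin{proposition}\label{prop:flow}
Under Assumptions \ref{ass:A} and \ref{ass:B}, a LinUCB flow exists, and all LinUCB flows have the same $W$ and the same $\cR$.
\end{proposition}

\begin{remark}
Three comments on the flow.
\begin{enumerate}
\item If $\X=\{e_1,\dots,e_d\}$, then $W(t)=\diag((u+\Delta_a)^{-2})$, where $u>0$ solves $\sum_a(u+\Delta_a)^{-2}=t$. This is the fixed point equation of \cite{HKZ24}.
\item In general the indices do not equalize. Take $d=1$, $\X=\{-1,1/2\}$ and $\theta>0$. The flow plays $-1$ until time $1/(9\theta^2)$ and never again, so $\cR(\infty)=1/(6\theta)$.
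\item $W$ and $\cR$ can be computed to any accuracy by running \eqref{eq:linucb} with $\theta$ in place of $\hat\theta$ and a large $\gamma$. See Proposition \ref{prop:det} and Lemma \ref{lem:embed}.
\end{enumerate}
\end{remark}

For $\gamma\ge2$ and $T\ge\gamma^2$, define
\[
\eps_T=\frac{\sqrt{\log\log T}+\sqrt{\log\gamma}}{\gamma},\qquad
\Lambda=\log\Big(2+\frac{|\theta|^2T}{\gamma^2}\Big),\qquad
\err=\big(\eps_T^{1/3}+\eps_T\Lambda\big)^{1/6}.
\]

\subsection{Characterization of the design and the regret}

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{ass:A} and \ref{ass:B} hold, $\gamma\ge 2$ and $T\ge\gamma^2$. There is $C=C(d,B,\ell)$ such that if $\err\le1/C$, then with probability at least $1-1/\gamma$,
\[
\rho\big(V_T,\gamma^2W(T/\gamma^2)\big)\le C\,\err,\qquad
\big|\hat R_T-\gamma^2\cR(T/\gamma^2)\big|\le C\,\err\cdot\gamma\sqrt T .
\]
If $\X$ is finite, the same holds with $\err=\eps_T^{1/18}$ and $C=C(\X,B,\ell)$.
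\end{theorem}

In the next two results the instance $(\X,\theta)$ is fixed and satisfies Assumptions \ref{ass:A} and \ref{ass:B}, while
\begin{equation}\label{eq:regime}
T\to\infty,\qquad \log\log T\ll\gamma^2\ll T .
\end{equation}

\subsubsection{Finite action sets}

\begin{corollary}\label{cor:finite}
If $\X$ is finite, then $\cR(\infty)<\infty$, and under \eqref{eq:regime}, $\hat R_T/\gamma^2\to\cR(\infty)$ in probability.
\end{corollary}

\subsubsection{Smooth action sets}

Let $d\ge2$ and $\mu_*>0$, and suppose the optimal action $x_*$ is unique. We call the instance \emph{curved} if there are linear coordinates $x=(x^{(1)},y)\in\R\times\R^{d-1}$, with $x^{(1)}=\ip\theta x/\mu_*$ and $x_*=(1,0)$, and a continuous function $\varphi(y)=(\frac12+o(1))|y|^2$ as $y\to0$, such that the following holds near $x_*$. Every action satisfies $\Delta_x\ge\varphi(y)$, and every point with $\Delta_x=\varphi(y)$ is an action. This is the case for any convex body whose boundary is $C^2$ with positive curvature at $x_*$.

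\begin{theorem}\label{thm:smooth}
For a curved instance, under \eqref{eq:regime} and in the above coordinates,
\[
\rho\Big(V_T,\ \diag\Big(T,\gamma\sqrt{\tfrac{2T}{d+1}}\,I_{d-1}\Big)\Big)\to0,\qquad
\frac{\hat R_T}{\gamma\sqrt T}\to\frac{d-1}{\sqrt{2(d+1)}}
\]
in probability.
\end{theorem}

For the unit ball, the eigenvalue $\gamma\sqrt{2T/(d+1)}$ was found in \cite{FTW25}. Growth of order $\sqrt T$ on curved sets goes back to \cite{BGRG22}. The theorem also shows that the order $\gamma\sqrt{dT}$ in Theorem \ref{thm:order} is attained.

\subsubsection{Expected regret}

\begin{corollary}\label{cor:expect}
If in addition $\gamma\ge2\zeta(1/T)$, then the regret statements of Theorem \ref{thm:main}, Corollary \ref{cor:finite} and Theorem \ref{thm:smooth} hold with $R_T$ in place of $\hat R_T$.
\end{corollary}

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item The usual rate $\gamma\asymp\sqrt{d\log T}$ is covered for finite action sets (uniformly in $\theta$), for curved instances, and for arbitrary action sets when $|\theta|\lesssim\gamma/\sqrt T$.
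\item For arbitrary $\X$ and $\theta$ we need $\eps_T\log T\to0$, which holds for $\gamma=(\log T)^{1+a}$ with any $a>0$. We do not know whether this extra exploration is necessary.
\item Theorem \ref{thm:order} is explicit in $d$. In the other results of this section $d$ is fixed, and the exponents in $\err$ are not optimized.
\item This section uses Gaussianity only through \eqref{eq:selfnorm}. It therefore holds for conditionally $1$-sub-Gaussian noise.
\end{enumerate}
\end{remark}

\section{Adaptive inference}\label{sec:inference}

\subsection{Inference under LinUCB}

Let $d_{\rm Kol}$ denote the Kolmogorov distance, and put
\[
\mathfrak d_T=\sup_{v\ne0}d_{\rm Kol}\bigg(\frac{\ip v{\hat\theta_T-\theta}}{\|v\|_{V_T^{-1}}},\mathcal N(0,1)\bigg)+d_{\rm Kol}\big(\|\hat\theta_T-\theta\|_{V_T}^2,\chi^2_d\big).
\]
Every Wald interval $\ip v{\hat\theta_T}\pm z_{\alpha/2}\|v\|_{V_T^{-1}}$, and every Wald ellipsoid, has coverage within $2\mathfrak d_T$ of its nominal level.

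\begin{theorem}\label{thm:clt}
In either setting of Theorem \ref{thm:main}, $\mathfrak d_T\le C\,\err^{1/4}$. In the setting of Theorem \ref{thm:smooth}, $\mathfrak d_T\to0$.
\end{theorem}

\subsection{Inference in contextual bandits}

Now let the action set in round $t$ be an arbitrary deterministic compact subset $\X_t$ of the unit ball. Random contexts that are independent of the noise are covered by conditioning. Regret is measured against the best action in each $\X_t$. Fix $1\le m\le\log T$, and put
\[
L=d\log(1+T),\qquad\lambda=mL,\qquad\beta=3Bm^{3/2}L\sqrt T .
\]
Define $V_t$ and $\hat\theta_t$ as before, but starting from $V_0=\lambda I$, and play
\begin{equation}\label{eq:square}
x_t\in\argmax_{x\in\X_t}\big\{\ip{\hat\theta_{t-1}}x+\beta\|x\|^2_{V_{t-1}^{-1}}\big\}.
\end{equation}
Quadratic bonuses of this kind appear in adversarial linear bandits \cite{BDH08}. Let $M_t$ be the deterministic design matrix obtained by running \eqref{eq:square} with $\theta$ in place of $\hat\theta_{t-1}$ and a fixed rule for ties.

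\begin{theorem}\label{thm:context}
Suppose $|\theta|\le B$. There is a universal $C$ such that with probability at least $1-1/T$,
\[
\Sd(V_T,M_T)\le C/m,\qquad\hat R_T\le CBm^{3/2}L^2\sqrt T .
\]
If moreover $\sum_{t\le T}\max_{x\in\X_t}\ip vx^2\ge\ell^2T|v|^2$ for all $v$, then $\mathfrak d_T\le C(d,B,\ell)\,m^{-1/8}$.
\end{theorem}

So any $m\to\infty$ gives exact asymptotic coverage. The last condition concerns only the actions that are offered. Neither the optimal actions nor the contexts need to satisfy a diversity or margin condition.

\section{Proof preliminaries}\label{sec:prelim}

This section is deterministic. A \emph{path} is a curve
\[
V(t)=V(0)+\int_0^t\!\!\int xx^\top\pi_\tau(dx)\,d\tau,\qquad t\ge0,
\]
where $V(0)\succeq0$ and $\pi$ is a probability kernel on $\X$. A \emph{play} is a pair $(t,x)$, and sets of plays are measured by $\pi_t(dx)\,dt$. We write $R_V(t)$ for the integral of $\Delta_x$ over the plays up to time $t$. Once $V(t)$ is invertible, its level
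\[
u(t)=\max_{x\in\X}\{\|x\|_{V(t)^{-1}}-\Delta_x\}
\]
is continuous, nonincreasing and nonnegative, and
\begin{equation}\label{eq:feas}
\|x\|_{V(t)^{-1}}\le u(t)+\Delta_x\qquad\text{for all }x\in\X .
\end{equation}
The path is \emph{$\eps$-optimistic after time $a$} if $V(a)$ is invertible and almost every play with $t\ge a$ satisfies
\begin{equation}\label{eq:opt}
\|x\|^2_{V(t)^{-1}}\ge e^{-\eps}(u(t)+\Delta_x)^2 .
\end{equation}
It is an \emph{$\eps$-path} if $V(0)\preceq\eps I$ and it is $\eps$-optimistic after time $\eps$. A LinUCB flow is an $\eps$-path for every $\eps>0$.

\subsection{Volume estimates and time continuity}

\begin{lemma}\label{lem:volume}
Let $V$ be $\eps$-optimistic after time $a$, and let $h\ge0$. Let $\Omega$ be a set of plays after time $a$ on which $u(a)+\Delta_x\le e^{h/2}(u(t)+\Delta_x)$. Then
\[
\int_\Omega(u(t)+\Delta_x)^2\le2d(\eps+h)e^\eps,\qquad\int_\Omega xx^\top\preceq2d(\eps+h)e^{\eps+h}V(a).
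\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\Omega$ is bounded in time. Let $U(t)$ be $V(a)$ plus the integral of $xx^\top$ over the plays in $\Omega$ up to time $t$. Then $U(t)\preceq V(t)$. By \eqref{eq:feas} and \eqref{eq:opt}, on $\Omega$,
\[
e^{-h}\|x\|^2_{V(a)^{-1}}\le(u(t)+\Delta_x)^2\le e^\eps\|x\|^2_{U(t)^{-1}} .
\]
Let $m_i\ge1$ be the eigenvalues of $V(a)^{-1}U(\infty)$, and let $w=d^{-1}\sum_i\log m_i$. Integrating over $\Omega$ gives
\[
e^{-h}\sum_i(m_i-1)\le\int_\Omega(u(t)+\Delta_x)^2\le e^\eps dw .
\]
By Jensen's inequality, $\sum_i(m_i-1)\ge d(e^w-1)\ge dwe^{w/2}$. Hence $w\le2(\eps+h)$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:count}
Let $V$ be $3$-optimistic after time $a$. For every $z>0$, the plays after time $a$ with $u(t)+\Delta_x\ge z$ have measure at most $Cd/z^2$. Consequently $u(t)^2\le Cd/(t-a)$ and $R_V(t)-R_V(a)\le C\sqrt{d(t-a)}$ for $t>a$. Here $C$ is universal.
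\end{lemma}

\begin{proof}
For $j\ge0$ let $\Omega_j$ consist of the plays after time $a$ with $2^jz\le u(t)+\Delta_x<2^{j+1}z$. If $\Omega_j$ is nonempty, let $a_j$ be the infimum of its times. By continuity $u(a_j)\le2^{j+1}z$, so $u(a_j)+\Delta_x\le4(u(t)+\Delta_x)$ on $\Omega_j$. By Lemma \ref{lem:volume}, $\Omega_j$ has measure at most $Cd/(4^jz^2)$. Now sum over $j$. For the consequences, take $z=u(t)$, and integrate $\min\{t-a,Cd/z^2\}$ over $z>0$.
\end{proof}

For the rest of this section, Assumptions \ref{ass:A} and \ref{ass:B} are in force and $\eps$ is smaller than a suitable constant. Some optimal action has norm at least $\ell$. An $\eps$-path satisfies $V(t)\preceq(t+\eps)I$, and therefore $u(t)\ge\ell/\sqrt{t+\eps}$. Together with Lemma \ref{lem:count} and \eqref{eq:feas}, this gives, for $t\ge2\eps$,
\begin{equation}\label{eq:apriori}
u(t)\asymp t^{-1/2},\qquad c\min\{t,1\}I\preceq V(t)\preceq CtI,\qquad R_V(t)\lesssim\sqrt t .
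\end{equation}

\begin{lemma}\label{lem:time}
Let $V$ be $\eps$-optimistic after time $t$, with $u(t)\asymp t^{-1/2}$. If $t\le t'\le(1+\delta)t$ and $0<\delta\le1$, then
\[
\rho(V(t),V(t'))\lesssim\delta^{1/3}+\eps,\qquad R_V(t')-R_V(t)\lesssim(\delta^{2/3}+\eps)\sqrt t .
\]
\end{lemma}

\begin{proof}
Put $z=\delta^{-1/3}u(t)$. By \eqref{eq:feas}, the plays in $[t,t']$ with $\Delta_x\le z$ contribute at most $4z^2\delta t\lesssim\delta^{1/3}$ to $\tr\{V(t)^{-1}(V(t')-V(t))\}$. They contribute at most $z\delta t\lesssim\delta^{2/3}\sqrt t$ to the regret. To the remaining plays apply Lemma \ref{lem:volume} with $h=2\delta^{1/3}$, and use $\Delta_x\le(u+\Delta_x)^2/z$.
\end{proof}

\subsection{Comparison inequality}

We now index paths by $s=-\log u$. Call $V$ \emph{$\eps$-regular from $s_1$} if there is a time $a$ with $u(a)>e^{1-s_1}$ such that $V$ is $\eps$-optimistic after time $a$ and \eqref{eq:apriori} holds for $t\ge a$. Constants below may depend on those in \eqref{eq:apriori}. Every $\eps$-path is $\eps$-regular from
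\[
s_0=\tfrac13\log\eps ,
\]
because $u(2\eps)\gtrsim\eps^{-1/2}$.

For $s\ge s_1-1$, let $t_V(s)$ be the first time at which $u=e^{-s}$, and put $V[s]=V(t_V(s))$. Then $t_V(s)\asymp e^{2s}$. For a function $f(u,x)$, let $\langle f\rangle_V(s,s')$ be the integral of $f(u(t),x)$ over the plays with $t_V(s)\le t<t_V(s')$. These are the plays with $-\log u(t)\in[s,s')$. Lemma \ref{lem:volume} with $h=2(s'-s)$ gives
\begin{equation}\label{eq:lip}
\rho(V[s],V[s'])+\langle(u+\Delta)^2\rangle_V(s,s')\lesssim\eps+s'-s,\qquad0\le s'-s\le1 .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $V$ and $W$ be $\eps$-regular from $s_1$, and let $P=u(u+\Delta)$.
\begin{enumerate}
\item For $s_1\le s\le s'$ and $|h|\le1$,
\begin{align*}
&\Sd(V[s'],W[s'+h])-\Sd(V[s],W[s+h])\\
&\quad\le\tfrac h2\big\{\langle P\rangle_W(s+h,s'+h)-\langle P\rangle_V(s,s')\big\}+C(\eps+h^2)(1+s'-s).
\end{align*}
\item Suppose also that $tW'(t)\succeq W(t)/3$ for almost every $t\ge t_W(s_1)$. Then $\Sd(V[s],W[s])\lesssim\eps$ for all $s\ge s_1+C\{1+\Sd(V[s_1],W[s_1])/\eps\}$.
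\end{enumerate}
\end{lemma}

\begin{proof}
(1). Cut $[s,s']$ into cells of length at most $\eps$, and move the two paths alternately. In a cell $[r,r']$, first move $V$ from $V[r]$ to $V[r']$ with $W$ held at $W[r+h]$. Then move $W$ to $W[r'+h]$ with $V$ held at $V[r']$.

While $V$ moves at level $u$, the level of $W$ is at most $e^{\eps-h}u$. Use \eqref{eq:feas} for $W$ and \eqref{eq:opt} for $V$. Almost every action played by $V$ then satisfies
\begin{align*}
\|x\|^2_{W^{-1}}-\|x\|^2_{V^{-1}}&\le(e^{\eps-h}u+\Delta_x)^2-e^{-\eps}(u+\Delta_x)^2\\
&\le-2hP+C(\eps+h^2)(u+\Delta_x)^2 .
\end{align*}
While $W$ moves at level $u$, the level of $V$ is at most $e^hu$. So the same bound holds with $V,W$ exchanged and $h$ replaced by $-h$. Integrate \eqref{eq:key} along the whole motion, discard the term in $\Gamma$, and apply \eqref{eq:lip}.

(2). Take $h=0$. Choose a constant $L_0$ with $t_W(s+L_0)\ge2t_W(s)$ for all $s\ge s_1$, and let $\Sd_j$ be the divergence at $s=s_1+jL_0$. By the bounds in (1), over any part of the motion from stage $j$ to stage $j+1$, the divergence increases by at most $C_1\eps$. It therefore stays above $\Sd_{j+1}-C_1\eps$ throughout.

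While $W$ moves, the discarded term is $\frac14\tr(W'\Gamma)$. By \eqref{eq:gamma} it is at least $ct^{-1}\min\{\Sd,1\}$. The clock of $W$ at least doubles, so
\[
\Sd_{j+1}\le\Sd_j+C_1\eps-c\min\{(\Sd_{j+1}-C_1\eps)_+,1\}.
\]
For small $\eps$ this implies $\Sd_{j+1}\le\max\{C_2\eps,\Sd_j-\eps\}$. Iterate, and use (1) for the intermediate values of $s$.
\end{proof}

The next lemma passes from equal levels to equal times.

\begin{lemma}\label{lem:transfer}
Let $V$ and $W$ be $\eps$-regular from $s_1$. Let $\eps\le\kappa\le c$ and $\kappa t\ge e^{2s_1}$, and let $e^{-s_*}$ be the level of $V$ at time $t$. If $\Sd(V[s],W[s])\le\kappa$ for $s_1\le s\le s_*$, then
\[
\rho(V(t),W(t))\lesssim\kappa^{1/6},\qquad|R_V(t)-R_W(t)|\lesssim\kappa^{1/3}\sqrt t .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:apriori}, $e^{2s_*}\asymp t$, and $s_*>s_1$ when $c$ is small. For $s_1\le s\le s'\le s_*$ with $s'-s\le1$, put $D(f)=\langle f\rangle_V(s,s')-\langle f\rangle_W(s,s')$.

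\emph{Step 1.} We claim that
\begin{equation}\label{eq:three}
|D(P)|\lesssim\sqrt\kappa,\qquad|D((u+\Delta)^2)|\lesssim\sqrt\kappa,\qquad|D(\ip\theta x^2)|\lesssim\sqrt\kappa\,\mu_*^2e^{2s}.
\end{equation}
Take $h=\pm\sqrt\kappa$. By the triangle inequality for $\rho$ and \eqref{eq:lip}, $\Sd(V[s],W[s+h])\lesssim\kappa$. Since $P\le(u+\Delta)^2$, \eqref{eq:lip} also shows that shifting $(s,s')$ by $h$ changes $\langle P\rangle_W$ by $O(\sqrt\kappa)$. As $\Sd\ge0$, Lemma \ref{lem:compare}(1) gives $hD(P)\lesssim\kappa$ for both signs of $h$. This is the first bound.

By \eqref{eq:feas}, \eqref{eq:opt} and \eqref{eq:lip},
\[
\langle(u+\Delta)^2\rangle_V(s,s')=\log\det V[s']-\log\det V[s]+O(\eps),
\]
and likewise for $W$. Since $\rho(V[\cdot],W[\cdot])\lesssim\sqrt\kappa$ at $s$ and $s'$, the second bound follows. For the third, note that $\langle\ip\theta x^2\rangle_V(s,s')=\theta^\top(V[s']-V[s])\theta$ and that $\theta^\top V[s']\theta\lesssim|\theta|^2e^{2s}\lesssim\mu_*^2e^{2s}$.

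\emph{Step 2.} Put $\mu_+=\mu_*+u\ge\max\{\mu_*,u\}$. Since $\ip\theta x=\mu_+-(u+\Delta_x)$,
\[
1=\frac{\ip\theta x^2}{\mu_+^2}+\frac{2P}{\mu_+u}-\frac{(u+\Delta)^2}{\mu_+^2},\qquad\Delta=\frac Pu-u\cdot1 .
\]
Each of the weights $\mu_+^{-2}$, $(\mu_+u)^{-1}$, $u^{-1}$, $u$ is a positive function $w$ of $s$ with $|w'|\le2w$. The bounds \eqref{eq:three} hold for all $s'$ in the stated range, so we may integrate by parts in $s$. The first identity gives $|D(1)|\lesssim\sqrt\kappa\,e^{2s}$. The second then gives $|D(\Delta)|\lesssim\sqrt\kappa\,e^s$.

Sum these bounds over consecutive unit intervals, and use \eqref{eq:apriori} for the plays before $s_1$. We obtain
\begin{align*}
|t_V(s_*)-t_W(s_*)|&\lesssim e^{2s_1}+\sqrt\kappa\,e^{2s_*}\lesssim\sqrt\kappa\,t,\\
|R_V(t_V(s_*))-R_W(t_W(s_*))|&\lesssim e^{s_1}+\sqrt\kappa\,e^{s_*}\lesssim\sqrt{\kappa t}.
\end{align*}

\emph{Step 3.} We have $t_V(s_*)\le t\le t_V(s_*+\eps)$. So \eqref{eq:lip} gives $\rho(V(t),V[s_*])\lesssim\eps$, $t-t_V(s_*)\lesssim\eps t$ and $R_V(t)-R_V(t_V(s_*))\lesssim\eps\sqrt t$. In particular $|t_W(s_*)-t|\lesssim\sqrt\kappa\,t$. Apply Lemma \ref{lem:time} to $W$ between these two times, with $\delta\lesssim\sqrt\kappa$.
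\end{proof}

\subsection{Ranges of levels that contain no gap}

When every gap is far below or far above the level, the path approaches a D-optimal design. The determinant argument in the next proof is the classical one for Wynn's algorithm \cite{Wyn70}. Limits of this type for LinUCB with small gaps are the subject of \cite{LTX26}.

\begin{lemma}\label{lem:quiet}
Let $V$ be an $\eps$-path, $\eps\le\eta\le c$, $2\eps\le a<b$ and $u(b)^2\le\eta u(a)^2$. Suppose $\Y\subset\X$ is compact, $\Delta_x\le\eta u(b)$ on $\Y$, and $\Delta_x\ge u(a)/\eta$ off $\Y$. Let $E=\operatorname{span}\Y$ have dimension $k\ge1$, and let $G$ be a matrix as in \eqref{eq:KW} for $\Y$. Then
\[
\rho\big(V(b),\,V(a)+ku(b)^{-2}G\big)\lesssim\sqrt\eta .
\]
The constants, including $c$, may also depend on the least eigenvalue of $G$ on $E$.
\end{lemma}

\begin{proof}
Let $n(t)$ be the measure of the plays in $\Y$ during $[a,t]$, and let $N(t)$ be the integral of $xx^\top$ over them. Put $\tilde V(t)=V(a)+N(t)$. Lemma \ref{lem:volume}, applied to the other plays with $h=2\eta$, gives
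\[
\tilde V(t)\preceq V(t)\preceq(1+C\eta)\tilde V(t).
\]
Define a positive definite operator $A(t)$ on $E$ by $\|x\|_{A(t)^{-1}}=\|x\|_{\tilde V(t)^{-1}}$ for $x\in E$. It is a Schur complement of $\tilde V(t)$. Hence $A(t)=A(a)+N(t)$, and by \eqref{eq:apriori},
\begin{equation}\label{eq:Aa}
A(a)\preceq Cu(a)^{-2}G\preceq C\eta u(b)^{-2}G .
\end{equation}
Let $H(t)=\max_{x\in\Y}\|x\|^2_{A(t)^{-1}}$. For $t\le b$, \eqref{eq:feas} gives $H(t)\le(1+C\eta)u(t)^2$. By \eqref{eq:opt}, almost every play in $\Y$ during $[a,b]$ satisfies
\begin{equation}\label{eq:young}
\|x\|^2_{A(t)^{-1}}\ge e^{-\eps}u(t)^2\ge(1-C\eta)H(t).
\end{equation}

Since $xx^\top\preceq H(b)A(b)$ on $\Y$, we have $G\preceq H(b)A(b)$. With \eqref{eq:KW} and \eqref{eq:Aa},
\[
cu(b)^{-2}\le\tr(G^{-1}A(b))\le C\eta u(b)^{-2}+kn(b).
\]
So $n(b)\gtrsim u(b)^{-2}$, and $\tr(G^{-1}A(b))\le(1+C\eta)kn(b)$.

Next let $v(t)=\det(G^{-1}A(t))^{1/k}$. By the arithmetic--geometric mean inequality, $H\ge\tr(A^{-1}G)\ge k/v$. Thus \eqref{eq:young} yields
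\[
v'(t)=\frac{v(t)}k\int_\Y\|x\|^2_{A(t)^{-1}}\pi_t(dx)\ge(1-C\eta)n'(t),
\]
and $v(b)\ge(1-C\eta)n(b)$. The eigenvalues $m_i$ of $G^{-1}A(b)/n(b)$ therefore satisfy $\sum_i(m_i-1-\log m_i)\lesssim\eta$. Hence $\rho(A(b),n(b)G)\lesssim\sqrt\eta$, and by \eqref{eq:KW}, $H(b)=(1+O(\sqrt\eta))k/n(b)$.

Let $b'\le b$ be the first time at which $n$ reaches $n(b)>0$. Plays in $\Y$ satisfying \eqref{eq:young} occur at times arbitrarily close to $b'$. So $H(b)=H(b')\ge e^{-\eps}u(b')^2\ge e^{-\eps}u(b)^2$. It follows that $H(b)=(1+O(\eta))u(b)^2$, and that $A(b)$ equals $ku(b)^{-2}G$ up to a factor $1+O(\sqrt\eta)$ in the Loewner order. By \eqref{eq:Aa} the same is true of $N(b)$. Adding $V(a)$ completes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:regret}}\label{sec:proofs-regret}

\subsection{Two deterministic results}

\begin{proposition}\label{prop:det}
Suppose Assumptions \ref{ass:A} and \ref{ass:B} hold. Let $V,W$ be $\eps$-paths, let $t\ge1$, and let $\kappa=\eps^{1/3}+\eps\log(2+t|\theta|^2)\le c$. Then
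\[
\rho(V(t),W(t))\lesssim\kappa^{1/6},\qquad|R_V(t)-R_W(t)|\lesssim\kappa^{1/3}\sqrt t .
\]
If $\X$ is finite, this holds with $\kappa=\eps^{1/3}$ and constants that depend also on $\X$.
\end{proposition}

\begin{proof}
\emph{Step 1: the initial phase.} Apply Lemma \ref{lem:quiet} with $\Y=\X$, $a=2\eps$, $b=t_V(s_0)$ and $\eta=C\eps^{1/3}$. This is allowed because $u(b)=\eps^{-1/3}$, $u(a)\gtrsim\eps^{-1/2}$ and $\Delta_x\le2B$. Also $G\succeq\ell^2I/d$, because $xx^\top\preceq dG$ on $\X$. Since $V(a)\preceq3\eps I$, we get $\rho(V[s_0],d\eps^{2/3}G)\lesssim\eps^{1/6}$. The same holds for $W$, so
\[
\Sd(V[s_0],W[s_0])\lesssim\eps^{1/3}.
\]

\emph{Step 2: general $\X$.} Lemma \ref{lem:compare}(1) with $h=0$ gives $\Sd(V[s],W[s])\lesssim\eps^{1/3}+\eps\log(2+t)$ whenever $s\ge s_0$ and $e^{2s}\lesssim t$. Also $e^{2s_0}=\eps^{2/3}$. So Lemma \ref{lem:transfer} proves the claim with $\log(2+t)$ in place of $\log(2+t|\theta|^2)$.

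For $r\ge1$, the curve $V(r\,\cdot)/r$ is an $\eps$-path for the parameter $\sqrt r\,\theta$, and its regret curve is $R_V(r\,\cdot)/\sqrt r$. Apply what was just proved to the rescaled paths at time $t/r$, with $r=\min\{t,B^2/|\theta|^2\}$. Since $1\le t/r\le1+t|\theta|^2$, the claim follows.

\emph{Step 3: finite $\X$.} Let $\eta=\eps^{1/3}$. To each action with $\Delta_x>0$ attach the window $\{s:|s+\log\Delta_x|\le\log(1/\eta)\}$. For any $s\ge s_0$, the endpoints of the windows cut $[s_0,s]$ into at most $2|\X|+1$ intervals $[s',s'']$.

If $s''-s'\le2\log(1/\eta)$, then by Lemma \ref{lem:compare}(1) the divergence increases across the interval by at most $C\eps\log(1/\eps)\lesssim\eta$. Otherwise $(s',s'')$ meets no window. Then every action has either $\Delta_x\le\eta e^{-s''}$ or $\Delta_x\ge e^{-s'}/\eta$. Lemma \ref{lem:quiet} applies to both paths with the same $\Y$ and $G$, and only finitely many sets $\Y$ can occur. Adding a common matrix does not increase $\rho$, so
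\[
\rho(V[s''],W[s''])\le\rho(V[s'],W[s'])+C\sqrt\eta .
\]
Since $\Sd\asymp\rho^2$ while either is small, induction over the intervals gives $\Sd(V[s],W[s])\lesssim\eta$ for all $s\ge s_0$. Now apply Lemma \ref{lem:transfer}.
\end{proof}

\begin{lemma}\label{lem:embed}
Suppose Assumption \ref{ass:A} holds. Let $(x_t)_{t\ge1}$ follow \eqref{eq:linucb} with vectors $\theta_t$ in place of $\hat\theta_t$, where $\|\theta_t-\theta\|_{V_t}\le\zeta$ for all $t$ and $1\le\zeta\le\gamma/2$. Put $g=\gamma-\zeta$. Let $V$ be the path with $V(0)=g^{-2}I$ that plays $x_t$ during $((t-1)/g^2,t/g^2]$, so that
\[
V_t=g^2V(t/g^2),\qquad\hat R_t=g^2R_V(t/g^2).
\]
Then $V$ is $3$-optimistic after time $0$, and it is an $\eps$-path with $\eps=C\zeta/\gamma$.
\end{lemma}

\begin{proof}
Let $a_t=\|x_t\|^2_{V_{t-1}^{-1}}\le1$, and let $u_{t-1}=\max_x\{g\|x\|_{V_{t-1}^{-1}}-\Delta_x\}$ be the level at the start of round $t$. The index of $x$ in that round lies between $\ip\theta x+(\gamma-\zeta)\|x\|_{V_{t-1}^{-1}}$ and $\ip\theta x+(\gamma+\zeta)\|x\|_{V_{t-1}^{-1}}$. Hence
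\[
(\gamma+\zeta)\sqrt{a_t}\ge u_{t-1}+\Delta_{x_t}.
\]
During the round the level does not increase, and $\|x_t\|^2_{V(\cdot)^{-1}}\ge g^2a_t/(1+a_t)$. So \eqref{eq:opt} holds in this round with
\[
e^\eps=\Big(\frac{\gamma+\zeta}{\gamma-\zeta}\Big)^2(1+a_t)\le18<e^3 .
\]
In a round that starts after time $1/\gamma$, Lemma \ref{lem:count} gives $u_{t-1}\lesssim\sqrt\gamma$, and so $a_t\le g^{-2}(u_{t-1}+2B)^2\lesssim1/\gamma$. Each round has length $g^{-2}\le2/\gamma$. The last claim follows.
\end{proof}

We apply the lemma to LinUCB by setting $\theta_t=\hat\theta_t$ for $t<T$ and continuing with $\theta_t=\theta$ for $t\ge T$.

\subsection{Proof of Theorem \ref{thm:order}}

Put $Q_t=V_t-I$ and $\Xi_t=\sum_{r\le t}x_r\xi_r$. Consider the grid $\mathcal U=\{2^{-j}\gamma:0\le j\le\lceil\log_2T\rceil\}$. For $v\in\mathcal U$, let $G_v$ be a matrix as in \eqref{eq:KW} for the compact spanning set $\{\gamma x/(v+\Delta_x):x\in\X\}$. These matrices are deterministic. With probability at least $1-\delta$, \eqref{eq:selfnorm} holds for all of them, with $\delta/|\mathcal U|$ in place of $\delta$. We work on this event and prove (1) by induction on $t$. The case $t=0$ is $|\theta|\le B$.

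Suppose (1) holds before time $t$. Put $u_r=\max_x\{\frac\gamma2\|x\|_{V_r^{-1}}-\Delta_x\}\in[0,\gamma/2]$ and $a_r=\|x_r\|^2_{V_{r-1}^{-1}}$. As in Lemma \ref{lem:embed},
\[
\tfrac32\gamma\sqrt{a_r}\ge u_{r-1}+\Delta_{x_r}\ge u_t+\Delta_{x_r},\qquad r\le t .
\]
Let $v$ be the least grid point with $v\ge u_t$, so that $v\le2u_t+\gamma/T$.

Every point $w=\gamma x/(v+\Delta_x)$ has $\|w\|_{V_t^{-1}}\le2$. Hence $G_v\preceq4V_t$, and $G_v+Q_t\preceq5V_t$. In the other direction, \eqref{eq:KW} gives
\[
\|x_r\|^2_{G_v^{-1}}\le d\,(v+\Delta_{x_r})^2/\gamma^2\le d\,(3\sqrt{a_r}+1/T)^2 .
\]
By \eqref{eq:potential}, $\tr(G_v^{-1}Q_t)\le d\{36d\log(1+T)+1\}$. The arithmetic--geometric mean inequality and \eqref{eq:selfnorm} now yield
\[
\|\Xi_t\|^2_{V_t^{-1}}\le5\big\{d\log(2+36d\log(1+T))+2\log(|\mathcal U|/\delta)\big\}.
\]
Since $\hat\theta_t-\theta=V_t^{-1}(\Xi_t-\theta)$, this proves (1) at time $t$ for a suitable universal $C_0$.

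Claim (2) follows from Lemmas \ref{lem:embed} and \ref{lem:count}. For (3), write $\hat R_T=\int_0^\infty\#\{t\le T:\Delta_{x_t}\ge z\}\,dz$. By (2), the integrand is at most $\min\{T,Cd\gamma^2/\max(z,\Delta_{\min})^2\}$. \qed

\subsection{Proof of Proposition \ref{prop:flow}}

Two flows are $\eps$-paths for every $\eps>0$. By Proposition \ref{prop:det}, their curves agree for $t\ge1$. For $0<r<1$, $W(r\,\cdot)/r$ is a flow for the parameter $\sqrt r\,\theta$, so they also agree at time $r$.

For existence, apply Lemma \ref{lem:embed} with $\theta_t=\theta$, $\zeta=1$ and $\gamma\to\infty$. This gives $\eps_n$-paths $V^n$ with $\eps_n\to0$. Their measures of plays have Lebesgue time marginal. So a subsequence converges vaguely to a measure $\pi_t(dx)\,dt$, and $V^n\to W$ locally uniformly. By \eqref{eq:apriori}, $W(t)$ is positive definite for $t>0$, and the levels converge locally uniformly on $(0,\infty)$.

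The function $(u(t)+\Delta_x)^2-\|x\|^2_{W(t)^{-1}}$ is continuous and nonnegative. By \eqref{eq:opt}, its integral over $[a,b]\times\X$, for $0<a<b$, is a limit of quantities of order $\eps_n$. It therefore vanishes for almost every play, and $\pi$ is a flow. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:finite}}

We have $\zeta(1/\gamma)\lesssim\gamma\eps_T$. So when $\eps_T$ is small, Theorem \ref{thm:order} applies with $\delta=1/\gamma$. On the resulting event, Lemma \ref{lem:embed} turns LinUCB into a $C\eps_T$-path $V$, with $g=(1-O(\eps_T))\gamma$.

Apply Proposition \ref{prop:det} to $V$ and the flow at time $T/g^2\ge1$. This gives the assertions of Theorem \ref{thm:main} with $g$ in place of $\gamma$. Lemma \ref{lem:time}, applied to the flow with $\delta\lesssim\eps_T$, shows that replacing $g$ by $\gamma$ costs $O(\eps_T^{1/3})$ in $\rho$ and $O(\eps_T^{2/3}\gamma\sqrt T)$ in regret. This proves Theorem \ref{thm:main}.

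For the corollary, note that \eqref{eq:regime} implies $\eps_T\to0$. Fix $t\ge1$. On the same event, $R_V(t)\to\cR(t)$ by Proposition \ref{prop:det}. Apply Lemma \ref{lem:volume} to the suboptimal plays after time $t$, with $h=2u(t)/\Delta_{\min}$. Since $\Delta_x\le(u+\Delta_x)^2/\Delta_{\min}$, we get
\[
R_V(\infty)-R_V(t)\le C(\X,\theta)\,(\eps_T+t^{-1/2}).
\]
In the same way, $\cR(\infty)-\cR(t)\le C(\X,\theta)\,t^{-1/2}$. Let $T\to\infty$ and then $t\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}

Constants in this proof may depend on the instance. Put $c_d=\sqrt{2/(d+1)}$ and $r_d=(d-1)c_d/2=1/c_d-c_d$.

\emph{Step 1: an explicit path.} Let $U(0)=I$, and let $U$ play $x_*$ up to a large fixed time. At each later time $t$, let it play $(1-\varphi(y)/\mu_*,y)$ with $y$ uniform on the sphere $|y|^2=r_d/\sqrt t$. The diagonal blocks of $U'(t)$ are $1+o(1)$ and $c_dI/(2\sqrt t)$, and the off-diagonal block is $O(t^{-3/4})$. Hence, as $t\to\infty$,
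\begin{equation}\label{eq:U}
\rho\big(U(t),\diag(t,c_d\sqrt t\,I)\big)\to0,\qquad\frac{R_U(t)}{\sqrt t}\to r_d=\frac{d-1}{\sqrt{2(d+1)}},
\end{equation}
and $tU'(t)\succeq U(t)/3$ for large $t$.

Write $r=\sqrt t\,|y|^2$. Uniformly over $\X$,
\[
\sqrt t\,\big(\|x\|_{U(t)^{-1}}-\Delta_x\big)=(1+o(1))\sqrt{(x^{(1)})^2+r/c_d}-\sqrt t\,\Delta_x .
\]
A maximizer has $\Delta_x\le\|x\|_{U(t)^{-1}}\to0$, so it tends to $x_*$. Then $\sqrt t\,\Delta_x\ge(\frac12+o(1))r$, which forces $r$ to stay bounded. Consequently
\[
\limsup_{t\to\infty}\sqrt t\,u(t)\le\max_{r\ge0}\big\{\sqrt{1+r/c_d}-r/2\big\}.
\]
The maximum is positive and is attained at $r=r_d$, so the actions played by $U$ attain it in the limit. Thus $U$ satisfies \eqref{eq:apriori} for large $t$, and for each $\eps>0$ it is $\eps$-regular from some $s_1=s_1(\eps)\ge0$.

\emph{Step 2: comparison.} Fix a small $\eps>0$. For large $T$, with probability at least $1-1/\gamma$, the path $V$ of LinUCB is an $\eps$-path. By \eqref{eq:apriori}, $\Sd(V[s_1],U[s_1])$ is bounded by a constant that depends only on $\eps$ and the instance. Lemma \ref{lem:compare}(2) gives $s_2=s_2(\eps)$ such that $\Sd(V[s],U[s])\lesssim\eps$ for all $s\ge s_2$.

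Since $t=T/g^2\to\infty$, Lemma \ref{lem:transfer} applies with $s_2$ in place of $s_1$ once $T$ is large. It gives $\rho(V(t),U(t))\lesssim\eps^{1/6}$ and $|R_V(t)-R_U(t)|\lesssim\eps^{1/3}\sqrt t$, with constants that do not depend on $\eps$. Now use \eqref{eq:U} and $g/\gamma\to1$, and let $\eps\to0$. \qed

\subsection{Proof of Corollary \ref{cor:expect}}

Outside an event of probability $1/T$, the bound in Theorem \ref{thm:order}(3) holds. That event contributes at most $2B$ to $R_T$. The two asymptotic statements follow by bounded convergence. For Theorem \ref{thm:main}, note that $\gamma^2\cR(T/\gamma^2)\lesssim\gamma\sqrt T$ by \eqref{eq:apriori}. So the exceptional event of probability $1/\gamma$ contributes $O(\sqrt T)$ to the error, and this is $O(\err\cdot\gamma\sqrt T)$. \qed

\section{Proofs for Section \ref{sec:inference}}\label{sec:proofs-inference}

\subsection{From stability to normality}

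The next lemma is a quantitative Gaussian version of \cite[Theorem 3]{LW82}. Its proof uses the standard device of stopping a martingale and completing its variance.

\begin{lemma}\label{lem:clt}
Consider any non-anticipating design with $V_0=\lambda I$, $\lambda\ge1$, and let $|\theta|\le B$. Let $M$ be deterministic and positive definite, with $\Prob(\rho(V_T,M)>\delta)\le p$. Then
\[
\mathfrak d_T\le C(d,B)\big\{p+\delta^{1/4}+(\lambda^2/\lambda_{\min}(M))^{1/4}\big\}.
\]
\end{lemma}

\begin{proof}
Put $\omega=\lambda/\sqrt{\lambda_{\min}(M)}$. We may assume $\delta,\omega\le1$. Let $Q_t=V_t-\lambda I$ and $\Xi_t=\sum_{r\le t}x_r\xi_r$, and let $\tau$ be the last $t\le T$ with $Q_t\preceq e^\delta M$. The event $\{t\le\tau\}$ is determined before $\xi_t$ is drawn. With an independent $\xi'\sim\mathcal N(0,I)$, put
\[
Z=e^{-\delta/2}M^{-1/2}\big\{\Xi_\tau+(e^\delta M-Q_\tau)^{1/2}\xi'\big\}.
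\]
For each $v$, the process $\exp(i\ip v{\Xi_{t\wedge\tau}}+\frac12v^\top Q_{t\wedge\tau}v)$ is a bounded martingale. Integrating out $\xi'$ first, we find that $Z\sim\mathcal N(0,I)$.

On $\mathcal E=\{\rho(V_T,M)\le\delta\}$ we have $\tau=T$ and $e^\delta M-Q_T\preceq C\delta M+\lambda I$. Therefore $\E1_{\mathcal E}|M^{-1/2}\Xi_T-Z|\lesssim\sqrt\delta+\omega$. Moreover
\[
M^{1/2}(\hat\theta_T-\theta)=(M^{1/2}V_T^{-1}M^{1/2})(M^{-1/2}\Xi_T-\lambda M^{-1/2}\theta),
\]
and on $\mathcal E$ the first factor is $I+O(\delta)$. Hence $\E1_{\mathcal E}|M^{1/2}(\hat\theta_T-\theta)-Z|\lesssim\sqrt\delta+\omega$.

On $\mathcal E$, replacing $M$ by $V_T$ changes a norm by a factor of at most $e^{\delta/2}$. So, in $L^1$ on $\mathcal E$, each studentized linear statistic is within $C(\sqrt\delta+\omega)$ of a standard normal variable, and $\|\hat\theta_T-\theta\|_{V_T}$ is equally close to $|Z|$. Both limits have bounded densities. Markov's inequality at the threshold $(\sqrt\delta+\omega)^{1/2}$ finishes the proof.
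\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Apply Lemma \ref{lem:clt} with $\lambda=1$, $M=\gamma^2W(T/\gamma^2)$, $\delta=C\,\err$ and $p=1/\gamma$. By \eqref{eq:apriori}, $\lambda_{\min}(M)\gtrsim\gamma^2$, and $\gamma^{-1/2}\lesssim\err^{1/4}$. In the curved case, take for $M$ the matrix in Theorem \ref{thm:smooth}, whose least eigenvalue tends to infinity. \qed

\subsection{Proof of Theorem \ref{thm:context}}

Put $\zeta=3B\sqrt\lambda$ and $z=\zeta/\beta=1/(m\sqrt{TL})$. By \eqref{eq:selfnorm} with $G=\lambda I$, with probability at least $1-1/T$,
\[
\|\hat\theta_t-\theta\|_{V_t}\le B\sqrt\lambda+\sqrt{L+2\log T}\le\zeta\qquad\text{for all }t\le T .
\]
We work on this event.

\emph{Step 1: stability.} Let $x'_t$ be the action of the noiseless run, and put
\[
a_t=\|x_t\|^2_{V_{t-1}^{-1}},\quad b_t=\|x_t\|^2_{M_{t-1}^{-1}},\quad a'_t=\|x'_t\|^2_{M_{t-1}^{-1}},\quad b'_t=\|x'_t\|^2_{V_{t-1}^{-1}} .
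\]
Then $a_t,a_t'\le1/\lambda$, and by \eqref{eq:potential} both sequences have sum at most $2L$. Use the concavity of $\log\det$, the inequality $\Gamma\succeq0$, and $\log(1+a)\ge a-a^2/2$. They give
\[
\Sd(V_t,M_t)-\Sd(V_{t-1},M_{t-1})\le\tfrac14(b_t+b'_t-a_t-a'_t)+\frac{a_t+a'_t}{4\lambda}.
\]
Each run prefers its own action to that of the other:
\[
\beta(b'_t-a_t)\le\ip{\hat\theta_{t-1}}{x_t-x'_t},\qquad\beta(b_t-a'_t)\le\ip\theta{x'_t-x_t}.
\]
Adding these gives
\[
b_t+b'_t-a_t-a'_t\le z\big(\sqrt{a_t}+\sqrt{b'_t}\big).
\]
In particular $b'_t\le3a_t+2a'_t+2z^2$. Summing over $t$ and using the Cauchy--Schwarz inequality,
\[
\Sd(V_T,M_T)\le C\big(z\sqrt{TL}+z^2T+L/\lambda\big)\le C/m .
\]

\emph{Step 2: regret.} Let $x_t^*$ be optimal in $\X_t$, and put $a_t^*=\|x_t^*\|^2_{V_{t-1}^{-1}}$. Then
\[
\ip\theta{x_t^*-x_t}\le\beta(a_t-a_t^*)+\zeta\sqrt{a_t^*}+\zeta\sqrt{a_t}\le2\beta a_t+\frac{\zeta^2}{2\beta}.
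\]
So $\hat R_T\le4\beta L+\beta z^2T/2\le5\beta L$, which is the stated bound.

\emph{Step 3: normality.} The noiseless rule gives $\|x\|^2_{M_T^{-1}}\le\|x\|^2_{M_{t-1}^{-1}}\le2B/\beta+a'_t$ for all $x\in\X_t$. If $v$ is a unit eigenvector for $\lambda_{\min}(M_T)$, then $\|x\|^2_{M_T^{-1}}\ge\ip vx^2/\lambda_{\min}(M_T)$. Maximizing over $\X_t$ and summing over $t$,
\[
\ell^2T/\lambda_{\min}(M_T)\le2BT/\beta+2L .
\]
As $m\le\log T$, it follows that $\lambda^2/\lambda_{\min}(M_T)\lesssim T^{-1/3}$. For large $m$, Step 1 gives $\rho(V_T,M_T)\lesssim m^{-1/2}$, and Lemma \ref{lem:clt} yields $\mathfrak d_T\lesssim m^{-1/8}$. For bounded $m$ the claim is trivial. \qed

\appendix

\section{Results quoted from the literature}

\emph{The Kiefer--Wolfowitz theorem} \cite{KW60}. Let $\Y$ be a compact set that spans a space $E$ of dimension $k\ge1$. There is a probability measure $\nu$ on $\Y$ such that
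\begin{equation}\label{eq:KW}
G=\int xx^\top\nu(dx)\ \text{ is invertible on }E,\qquad\max_{x\in\Y}\|x\|^2_{G^{-1}}=k .
\end{equation}

\emph{The self-normalized bound} \cite[Theorem 1]{APS11}. Let $(x_t)$ be predictable, let the $\xi_t$ be conditionally $1$-sub-Gaussian, and let $G$ be deterministic and positive definite. Put $Q_t=\sum_{r\le t}x_rx_r^\top$ and $\Xi_t=\sum_{r\le t}x_r\xi_r$. With probability at least $1-\delta$, for all $t$,
\begin{equation}\label{eq:selfnorm}
\|\Xi_t\|^2_{(G+Q_t)^{-1}}\le\log\det(I+G^{-1}Q_t)+2\log(1/\delta).
\end{equation}

\emph{The elliptical potential lemma} \cite[Lemma 11]{APS11}. If $|x_t|\le1$ and $V_t=\lambda I+Q_t$ with $\lambda\ge1$, then
\begin{equation}\label{eq:potential}
\sum_{t\le T}\|x_t\|^2_{V_{t-1}^{-1}}\le2\log\det(V_T/\lambda)\le2d\log(1+T).
\end{equation}

\end{document}
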